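# Quasilimiting behavior for reversible Markov processes with killing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolb and Steinsaltz [*Ann. Probab.* **40** (2012) 162–212] determined when a killed diffusion on a half-line, conditioned on survival, converges to a quasistationary distribution, provided the killing rate at infinity differs from the bottom $\lambda_0$ of the spectrum. We treat general reversible Markov processes, in any dimension and without a spectral gap. If the reversing measure is finite, then for *every* killing mechanism the remaining lifetime becomes exponential with rate $\lambda_0$, and the conditioned law is asymptotically quasistationary in total variation. If infinity is a natural boundary and the killing there is noncritical, then exactly one of two things happens: the conditioned law approaches the set of quasistationary distributions of rate $\lambda_0$, or that set is empty and the law escapes to infinity exponentially fast. An integral test decides between the two. Examples show that the surviving mass can split if either hypothesis is dropped.

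## 1. Introduction

### 1.1. Background and history

Let $X$ be a Markov process with lifetime $\tau$ and initial law $\nu$, and put
$$\mu_t=\mathbb P_\nu(X_t\in\cdot\mid\tau>t).$$
Two questions organize the theory of such processes. Does $\mu_t$ settle down to a quasistationary distribution, the *Yaglom limit*? And does the mortality rate level off? The second is the question of mortality plateaus in demography [Steinsaltz and Evans (2004)].

For diffusions on a half-line, answers were given by Mandl (1961), Collet, Martínez and San Martín (1995), Steinsaltz and Evans (2007) and Kolb and Steinsaltz (2012). Later work includes Hening and Kolb (2019) on singular boundaries and Yamato (2022) on nonminimal limits. The hardest case treated by Kolb and Steinsaltz is that of *low killing at infinity*, where $\lambda_0$ need not be an eigenvalue. Their argument depends on the Sturm–Liouville eigenfunction expansion.

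On general state spaces there are powerful criteria for convergence [Champagnat and Villemonais (2016, 2023), Takeda (2019), Wang, Kolb, Roberts and Steinsaltz (2019)]. These concern the $R$-positive case, which for a reversible process means that $\lambda_0$ is an $L^2$ eigenvalue. This already excludes Brownian motion with constant drift toward an absorbing point.

Outside that case the general results we know concern Markov chains. Ferrari, Kesten, Martínez and Picco (1995) prove existence of quasistationary distributions. Kesten (1995) proves convergence for a class of chains on $\mathbb N$ with bounded jumps. Foley and McDonald (2018) note that the mortality rate converges for uniformly aperiodic chains that have a suitable excessive probability measure. They also show that a Yaglom limit can depend on the starting point, and even ratios of heat kernels may fail to converge [Kozma (2014), Li (2026)]. A general theorem must therefore allow for more than one possible limit.

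### 1.2. Heuristics

Let $m$ be the reversing measure and $\nu=fm$. The survival probability is the Laplace transform of the spectral measure of the pair $(f,\mathbf 1)$. This measure is signed, so the spectral theorem does not prevent the mortality rate from oscillating forever. Oscillation would mean that many of the survivors die at nearly the same predetermined time.

For a reversible process such punctuality is expensive, because a trajectory of low entropy cost can be run slightly slower or faster at little extra cost. When $m$ is finite, the cost of surviving to time $t$ exceeds $\lambda_0t$ by only $o(t)$. A bounded shift of time therefore changes the excess cost by $o(1)$. The same holds for survival in any set that carries a fixed fraction of $\mu_t$.

So every part of the surviving population, however remote, must decay at rate $\lambda_0$. If that rate cannot be sustained near infinity, no mass can accumulate there.

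### 1.3. Main results

Precise assumptions are in Section 2. We call a quasistationary distribution *minimal* if its mortality rate is $\lambda_0$. Initial laws are *admissible*: at some time they have a density lying in $L^p(m)$ for all $p<2$.

1. *The mortality plateau.* If $m$ is finite, then for arbitrary killing
$$\|e^{\lambda_0s}\mu_tP_s-\mu_t\|_{TV}\to0\qquad\text{and}\qquad \mathbb P_\nu(\tau>t+s\mid\tau>t)\to e^{-\lambda_0s}.$$
No topology, transition density or bound on the coefficients is needed (Theorem 4.1).
2. *Limits on compacta.* If infinity is natural, every local limit point of $\mu_t$ is zero or a multiple of a minimal quasistationary distribution (Proposition 4.3).
3. *Dichotomy.* If in addition the killing is noncritical, then $\mu_t$ approaches the set of minimal quasistationary distributions in total variation whenever that set is nonempty. Otherwise it escapes exponentially fast. An integral test tells which (Theorem 4.4).
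4. *Diffusions in every dimension.* High killing at infinity always gives the first alternative. Low killing gives it exactly when the unkilled process is recurrent. Different ends may be of different types (Corollary 4.5).
5. *Yaglom limits.* In the setting of item 3, a unique minimal quasistationary distribution attracts every admissible law. Uniqueness holds in all $R$-recurrent cases, and for bounded coefficients on a manifold with one cylindrical end (Proposition 4.6).

Compared with Kolb and Steinsaltz (2012) at a natural boundary:

- The state space is general, and the process may jump.
- The plateau requires no condition on the killing, and low killing need not have a limit.
- Compact support of $\nu$ is replaced by a condition that is optimal on the $L^p$ scale.

Section 5 shows that "approaches the set" cannot be improved to "converges," and that both hypotheses of the dichotomy are needed.

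## 2. Assumptions, definitions and earlier results

### 2.1. Analytic setting

Let $(E,m)$ be a $\sigma$-finite measure space and $P_tg(x)=\mathbb E_x[g(X_t);\tau>t]$. We assume throughout:

- *Reversibility:* $P_t=e^{-tL}$ on $L^2(m)$, with $L\ge0$ self-adjoint.
- *Irreducibility:* $\langle f,P_tg\rangle>0$ for all $t>0$ and all nonzero $f,g\ge0$.

Set $\lambda_0=\inf\operatorname{spec}L$ and $Q_t=e^{\lambda_0t}P_t$. Then $Q_t$ is a contraction on $L^2$, and has norm at most $e^{\lambda_0t}$ on $L^1$ and $L^\infty$. If $\nu=fm$, then $\nu Q_t=(Q_tf)m$. For measures, $\|\cdot\|$ is the total variation norm. We write
$$F(t)=\nu Q_t(E),\qquad\text{so that}\qquad \mu_t=\nu Q_t/F(t).$$

### 2.2. Initial laws and quasistationary distributions

**Definition 2.1.** A probability measure $\nu$ is *admissible* if for some $s_0\ge0$ the measure $\nu P_{s_0}$ has a nonzero density belonging to $L^p(m)$ for every $1\le p<2$.

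Replacing $\nu$ by $\mu_{s_0}$ only shifts time, so in proofs we take $s_0=0$.

We denote by $\mathcal P_0$ the set of minimal quasistationary distributions. These are the probability measures $\pi$ with $\pi Q_t=\pi$ for all $t$.

### 2.3. The boundary at infinity

We say that *infinity is natural* if $E$ is a noncompact, locally compact, separable metric space, $m$ is finite on compact sets, and:

- (N1) $P_1(x,\cdot)\ll m$ for every $x$, and $x\mapsto P_1(x,\cdot)$ is continuous in total variation.
- (N2) $P_s(x,C)\to0$ as $x\to\infty$, for every $s>0$ and every compact $C$.

Condition (N1) is local regularity, and is automatic on a countable discrete space. Condition (N2) says that the process does not come in from infinity. A family of probability measures *escapes* if the mass of every compact set tends to $0$.

**Definition 2.2.** The killing is *critical* if there are probability measures $\rho_n\ll m$ that escape and satisfy $\|\rho_nQ_1-\rho_n\|\to0$. Otherwise it is *noncritical*.

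Noncriticality is our replacement for the one-dimensional hypothesis $\lim\kappa\ne\lambda_0$.

The main example is a *gradient diffusion*. Here $E$ is a connected, complete, noncompact Riemannian manifold, and
$$-L=\tfrac12\Delta+\nabla\Phi\cdot\nabla-\kappa,\qquad dm=e^{2\Phi}\,d\mathrm{vol},$$
with $\Phi$ smooth and $\kappa\ge0$ continuous. We allow a compact smooth boundary, which may be absorbing, reflecting or elastic. The *unkilled* process has $\kappa=0$ and a reflecting boundary. We require that it does not explode, and that its probability of hitting a given compact set by a given time tends to $0$ as the starting point goes to infinity.

This gives (N2). Standard parabolic regularity gives (N1) and a continuous kernel $p_t(x,y)$. Every $\nu$ compactly supported in the interior is admissible, since the density of $\nu P_1$ has squared $L^2$ norm $\iint p_2\,d\nu\,d\nu<\infty$.

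### 2.4. The one-dimensional theorem

We record the result being generalized. It is not used in the proofs.

**Theorem 2.3** [Kolb and Steinsaltz (2012), Theorems 4.3, 4.7 and 4.9]. *Consider a diffusion on $[0,\infty)$ with $0$ regular and $\infty$ natural, and a compactly supported initial law. If $\liminf_{x\to\infty}\kappa>\lambda_0$, the Yaglom limit exists. If $\lim_{x\to\infty}\kappa<\lambda_0$, it exists when the unkilled process is recurrent, and $\mu_t$ escapes otherwise.*

## 3. Analytic results

### 3.1. Dilating time

**Lemma 3.1.** *Let $f,g\ge0$ have $L^2$ norm at most $1$, and put $Z(t)=\langle f,Q_tg\rangle$. Then for $t>0$ and $\beta\ge1$,*
$$Z(t)^{\beta}\le Z(\beta t)\le Z(t)^{1/\beta}.\tag{3.1}$$

The lower bound is a continuous-time form of the Blakley–Dixon inequality, proved by Sağlam (2018) with an entropy argument. We obtain both bounds by showing that $t\log Z(t)$ is convex in $t^2$. For diffusions this convexity is suggested by the Benamou–Brenier formula for Schrödinger bridges [Chen, Georgiou and Pavon (2016), Gentil, Léonard and Ripani (2017), Conforti and Tamanini (2021)]. The hyperbolic cosine below is familiar from large deviations of reversible chains [Mielke, Peletier and Renger (2014)]. We need the lemma without regularity assumptions, so we prove it in full.

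*Proof. Step 1: matrices.* Let $A$ be a finite symmetric matrix with nonnegative entries. Let $f,g$ be strictly positive vectors of Euclidean norm at most $1$. Put $\psi(a)=\log\langle f,e^{aA}g\rangle$ and $D=a\,d/da$. We claim that
$$D^2\psi\ge\psi.\tag{3.2}$$
After rescaling $A$, it suffices to prove this at $a=1$.

For $0\le s\le1$ let $U=e^{asA}f$ and $V=e^{a(1-s)A}g$. Write $u,v$ for these vectors when $a=1$. Then $\rho_x=e^{-\psi(1)}u_xv_x$ is a probability vector for each $s$. Define
$$c_{xy}=A_{xy}\sqrt{\rho_x\rho_y},\qquad \theta_{xy}=\tfrac12\log\frac{u_yv_x}{u_xv_y},\qquad \xi_{xy}=\tfrac12\log\frac{U_yV_x}{U_xV_y}.$$
The array $c$ is symmetric, $\theta$ and $\xi$ are antisymmetric, and
$$\partial_s\rho_x=2\sum_yc_{xy}\sinh\theta_{xy}.$$

Consider $I(s)=\frac12\sum_x\rho_x\log(U_x/V_x)$. Differentiating and symmetrizing gives
$$I'(s)=-\sum_{x,y}c_{xy}\,\xi_{xy}\sinh\theta_{xy}+\frac a2\sum_{x,y}A_{xy}\Big(\rho_x\frac{U_y}{U_x}+\rho_y\frac{V_x}{V_y}\Big).$$
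By the arithmetic–geometric mean inequality, the last term is at least $a\sum c_{xy}e^{\xi_{xy}}=a\sum c_{xy}\cosh\xi_{xy}$. Hence
$$I'(s)\ge\sum_{x,y}c_{xy}\,\Gamma(a,\sinh\theta_{xy}),\qquad \Gamma(a,j):=\min_{\xi\in\mathbb R}\,(a\cosh\xi-j\xi).\tag{3.3}$$
Equality holds when $a=1$, because then $\xi_{xy}=\theta_{xy}$ and the two terms in each bracket coincide.

At $s=1$ write $U/V=(Ug/\rho)(\rho/g^2)$. At $s=0$ write $V/U=(Vf/\rho)(\rho/f^2)$. Jensen's inequality gives
$$I(1)-I(0)\le\psi(a)+J,\tag{3.4}$$
with equality when $a=1$, where
$$J=\tfrac12\sum_x\rho_x(1)\log\frac{\rho_x(1)}{g_x^2}+\tfrac12\sum_x\rho_x(0)\log\frac{\rho_x(0)}{f_x^2}.$$
The number $J$ does not depend on $a$, and $J\ge0$ because $\sum f_x^2\le1$ and $\sum g_x^2\le1$. By (3.3) and (3.4),
$$\psi(a)\ge\Psi(a):=-J+\int_0^1\sum_{x,y}c_{xy}\,\Gamma(a,\sinh\theta_{xy})\,ds,$$
with equality at $a=1$.

The minimum defining $\Gamma$ is attained where $a\sinh\xi=j$. At that point $D\Gamma=a\cosh\xi=\sqrt{a^2+j^2}$ and $D^2\Gamma=a/\cosh\xi$. Therefore
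$$D^2\Gamma-\Gamma=j(\xi-\tanh\xi)\ge0.$$
Since $J\ge0$, this yields $D^2\Psi\ge\Psi$. As $\psi-\Psi$ has a minimum at $a=1$, we get $D^2\psi(1)\ge D^2\Psi(1)\ge\Psi(1)=\psi(1)$. This proves (3.2).

The second derivative of $t\psi(t)$ with respect to $t^2$ equals $(D^2\psi-\psi)/(4t^3)$. So $t\psi(t)$ is convex in $t^2$. Adding a real multiple of the identity to $A$ adds a multiple of $t^2$ to $t\psi(t)$, and preserves this property.

*Step 2: approximation.* We may assume $f,g\ne0$, so that $0<Z\le1$. By the spectral theorem, $\exp(tn(Q_{1/n}-1))\to Q_t$ strongly.

Let $\Pi$ be the orthogonal projection onto the span of the indicators of finitely many disjoint sets of finite positive measure. In the basis of normalized indicators, $\Pi Q_{1/n}\Pi$ is a nonnegative symmetric matrix, and $\Pi f,\Pi g$ are nonnegative vectors of norm at most $1$. These projections converge strongly to the identity as the span increases. The vectors can be made strictly positive by an arbitrarily small change that keeps their norms at most $1$.

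Thus at any three given times $Z$ is a limit of functions covered by Step 1. Hence $t\log Z(t)$ is convex in $t^2$.

*Step 3.* The function $r\mapsto-\sqrt r\,\log Z(\sqrt r)$ is concave and nonnegative on $(0,\infty)$. It is therefore nondecreasing, and its quotient by $r$ is nonincreasing. These two statements are (3.1). ∎

### 3.2. The exponential rate

The next fact is known; see Kolb and Steinsaltz (2012), Lemma 2.2, and Keller, Lenz, Vogt and Wojciechowski (2015).

**Lemma 3.2.** *If $f,g\in L^2$ are nonnegative and nonzero, then $\langle f,Q_tg\rangle=e^{o(t)}$.*

*Proof.* The upper bound is clear. The function $h=\min(Q_1f,Q_1g)$ is positive almost everywhere, and $\langle f,Q_{2t+2}\,g\rangle\ge\|Q_th\|_2^2$. We have $t^{-1}\log\|Q_th\|_2\to-\varepsilon$, where $\lambda_0+\varepsilon$ is the bottom of the support of the spectral measure of $h$.

If $|u|\le h$, then $\|Q_tu\|_2\le\|Q_th\|_2$, so the spectral measure of $u$ also lives on $[\lambda_0+\varepsilon,\infty)$. Such $u$ span a dense subspace. Hence $\varepsilon=0$. ∎

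### 3.3. A ratio limit theorem in total variation

Deducing a ratio limit from an exponential rate and some regularity in time goes back to Kingman and Orey (1964). For heat kernels at fixed points see Davies (1997). What we need is uniformity over sets.

**Proposition 3.3.** *Let $\nu$ be admissible.*

(a) *If $g\in L^2\cap L^\infty$ is nonnegative and nonzero, then $\nu Q_t(g)=e^{o(t)}$.*

(b) *Let $(B_t)_{t\ge0}$ be increasing sets with $0<m(B_t)=e^{o(t)}$. For every $S>0$,*
$$\sup_{0\le s\le S}\ \sup_{A\subset B_t}|\nu Q_{t+s}(A)-\nu Q_t(A)|=o\big(\nu Q_t(B_t)\big).$$

*Proof.* Let $f$ be the density of $\nu$. Put $c=4\lambda_0+2$ and $f_t=\min(f,e^{ct})$. Since $\|f-f_t\|_1\le e^{-ct/2}\int f^{3/2}dm$,
$$\sup_{r\le2t}\|Q_r(f-f_t)\|_1=O(e^{-t}).\tag{3.5}$$
For every $1\le p<2$ we also have $\|f_0\|_2^2\le\|f_t\|_2^2\le e^{(2-p)ct}\int f^p\,dm$. Hence $\|f_t\|_2=e^{o(t)}$. Part (a) now follows from Lemma 3.2 and
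$$\langle f_0,Q_tg\rangle\le\nu Q_t(g)\le\|f_t\|_2\|g\|_2+O(e^{-t}).$$

For (b), fix $t\ge S$ and set
$$n_t=\|f_t\|_2\,m(B_t)^{1/2},\qquad z_A(r)=\langle f_t,Q_r\mathbf 1_A\rangle/n_t,\qquad\delta=z_{B_t}(t).$$
By Lemma 3.2,
$$1\ge\delta\ge\langle f_0,Q_t\mathbf 1_{B_0}\rangle/n_t=e^{o(t)}.$$
Let $\beta=1+S/t$. For $A\subset B_t$ write $z_A(t)=\delta y$, with $0\le y\le1$. By Lemma 3.1, both $z_A(t)$ and $z_A(t+s)$ lie between $(\delta y)^\beta$ and $(\delta y)^{1/\beta}$. Thus
$$\delta^{-1}|z_A(t+s)-z_A(t)|\le\delta^{1/\beta-1}y^{1/\beta}-\delta^{\beta-1}y^\beta.$$
Both powers of $\delta$ tend to $1$, since $\log\delta=o(t)$. Both powers of $y$ tend to $y$ uniformly on $[0,1]$. So the right side tends to $0$ uniformly in $A$ and $s$.

Finally, $\delta n_t\le\nu Q_t(B_t)$. The error (3.5) is negligible because $\nu Q_t(B_t)\ge e^{o(t)}$ by (a). ∎

### 3.4. A test function at infinity

**Lemma 3.4.** *Suppose infinity is natural. The killing is noncritical if and only if there are a bounded measurable $w$, a compact set $C$ and $\varepsilon>0$ such that*
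$$Q_1w-w\ge\varepsilon\qquad m\text{-a.e. outside }C.\tag{3.6}$$

*Proof.* If (3.6) holds and $\rho_n\ll m$ escapes, then $(\rho_nQ_1-\rho_n)(w)\ge\varepsilon-o(1)$. So the killing is noncritical.

Conversely, noncriticality gives a compact $C$ and $\varepsilon>0$ such that $\|Q_1u-u\|_1\ge\varepsilon$ for all probability densities $u$ vanishing on $C$. These functions $Q_1u-u$ form a convex subset of $L^1$ that misses the open ball of radius $\varepsilon$. By the Hahn–Banach theorem there is $w\in L^\infty$ with
$$\int u\,(Q_1w-w)\,dm=\int w\,(Q_1u-u)\,dm\ge\varepsilon$$
for all such $u$. This is (3.6). ∎

Unlike a Lyapunov function, $w$ may change sign. High killing will correspond to $w=-1$, and low killing to $w=1$.

## 4. Approach to quasistationarity

### 4.1. The asymptotic mortality rate

**Theorem 4.1.** *Let $\nu$ be admissible. Suppose that $m(E)<\infty$, or more generally that $\mu_t(B_t)\to1$ for some increasing sets with $0<m(B_t)=e^{o(t)}$. Then, locally uniformly in $s\ge0$,*
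$$\|e^{\lambda_0s}\mu_tP_s-\mu_t\|\to0,\qquad \mathbb P_\nu(\tau>t+s\mid\tau>t)\to e^{-\lambda_0s}.\tag{4.1}$$
*If $m(E)=1$ and $\nu=fm$ with $f\in L^2$, the hazard rate $\eta(t)=-\frac d{dt}\log\mathbb P_\nu(\tau>t)$ satisfies*
$$|\eta(t)-\lambda_0|\le\frac1t\log\frac{\|f\|_2}{e^{\lambda_0t}\,\mathbb P_\nu(\tau>t)}\longrightarrow0.\tag{4.2}$$

*Proof.* Fix $S$ and let $0\le s\le S$. Apply Proposition 3.3(b) to the sets $B_{t+S}$. It shows that $\nu Q_{t+s}-\nu Q_t$ has total variation $o(F(t))$ on $B_{t+S}$. By hypothesis, $\nu Q_{t+s}$ has mass $o(F(t+s))$ outside that set.

These estimates are uniform in $s$. They give first $F(t+s)\le(1+o(1))F(t)$, and then $\|\nu Q_{t+s}-\nu Q_t\|=o(F(t))$. This is the first part of (4.1), and taking total masses gives the second.

For (4.2), apply Lemma 3.1 to $Z(t)=F(t)/\|f\|_2$. Differentiating (3.1) at $\beta=1$ gives $t|(\log Z)'(t)|\le-\log Z(t)$. Here $(\log Z)'=\lambda_0-\eta$, and $\log Z(t)=o(t)$ by Lemma 3.2. ∎

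**Remark 4.2.** (a) If $m$ is finite, $E$ is a compact metric space and $P_s$ preserves continuous functions, then (4.1) shows that every weak limit point of $\mu_t$ lies in $\mathcal P_0$. No transition density is involved, so $E$ may be infinite-dimensional.

(b) The theorem covers Brownian motion in any connected open set $E\subset\mathbb R^d$, killed on exit and at any locally bounded rate, from any compactly supported $\nu$. Take $B_t=E\cap\{|x|\le r+t^2\}$ with $r$ large. The free motion lies outside this ball at time $t$ with probability $O(e^{-ct^3})$, whereas the survival probability is at least $e^{-\lambda_0t+o(t)}$.

### 4.2. Limit points on compacta

We say that measures converge *locally* if they converge in total variation on every compact set.

**Proposition 4.3.** *Let infinity be natural and $\nu$ admissible. Every sequence of times tending to infinity has a subsequence $(t_k)$ such that*
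$$\nu Q_{t_k+s}/F(t_k)\to\pi\quad\text{locally, for every }s\in\mathbb R,$$
*where $\pi(E)\le1$ and $\pi Q_s=\pi$ for all $s\ge0$.*

*Proof.* Let $C$ be compact, with $m(C)>0$. By (N1) and (N2), the map $x\mapsto P_1(x,\cdot)|_C$ is continuous and vanishes at infinity. Its range is therefore relatively compact in total variation, and so has a compact closed convex hull. That hull contains $(\mu_tP_1)|_C$ for all $t$. A diagonal argument gives a subsequence along which $\mu_{t_k}Q_1$ converges locally to some $\pi$.

By Proposition 3.3(b),
$$\|(\nu Q_{t+s}-\nu Q_t)|_C\|=o(\nu Q_t(C))$$
for each $s\ge0$. The same follows for $s<0$ by applying the proposition at time $t+s$. Since $\nu Q_t(C)\le F(t)$, all the time shifts have the same local limit $\pi$. Taking $s=0$ shows that $\pi(E)\le1$.

For $s>0$ and relatively compact $A$, the function $Q_s\mathbf 1_A$ is bounded and vanishes at infinity. Hence
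$$\pi(A)=\lim_k\mu_{t_k}(Q_s\mathbf 1_A)=\pi Q_s(A).\qquad∎$$

### 4.3. The dichotomy

**Theorem 4.4.** *Suppose that infinity is natural and the killing is noncritical. Let $w$ be any bounded function satisfying (3.6), and let $w_+=\max(w,0)$.*

(a) *If $\int w_+^2\,dm<\infty$, then $\mathcal P_0\neq\emptyset$. For every admissible $\nu$, each sequence of times tending to infinity has a subsequence along which $\mu_t$ converges in total variation to an element of $\mathcal P_0$. In particular, (4.1) holds and*
$$\inf_{\pi\in\mathcal P_0}\|\mu_t-\pi\|\to0.$$
*If $\mathcal P_0=\{\pi\}$, then $\pi$ is the Yaglom limit of every admissible law.*

(b) *If $\int w_+^2\,dm=\infty$, then $\mathcal P_0=\emptyset$. There is $c>0$ such that $\mu_t(B)=O(e^{-ct})$ for every admissible $\nu$ and every set $B$ of finite measure.*

*Proof.* Rescale $w$ and enlarge $C$ so that $m(C)>0$ and, for some $M\ge2$,
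$$|w|\le M,\qquad Q_1w-w\ge1-M\mathbf 1_C\quad\text{a.e.}\tag{4.3}$$
Put $a=1+1/M$ and $b=1-1/M$. Since $1\ge\pm w/M$,
$$Q_1w\ge aw-M\mathbf 1_C\qquad\text{and}\qquad Q_1w\ge bw-M\mathbf 1_C.\tag{4.4}$$

*Part (b).* Iterating the first inequality in (4.4) gives
$$a^{-n}Q_nw\ge w-U,\qquad U:=M\sum_{j\ge0}a^{-j-1}Q_j\mathbf 1_C.$$
The $Q_j$ are contractions on $L^2$, so $U\in L^2$. Since $w_+\notin L^2$, the set $A=\{w-U\ge\varepsilon\}$ has positive measure for some $\varepsilon>0$. Almost everywhere on $A$ we have $MQ_n\mathbf 1\ge Q_nw\ge\varepsilon a^n$.

For any probability measure $\nu\ll m$, it follows that
$$F(n+1)\ge\nu Q_1(A)\,\varepsilon a^n/M,$$
and $\nu Q_1(A)>0$ by irreducibility. The survival probability is monotone, so $F(t)\ge c_\nu a^t$ for all $t$, with $c_\nu>0$.

An element of $\mathcal P_0$ would be absolutely continuous by (N1), and would have $F\equiv1$. Hence $\mathcal P_0$ is empty. For admissible $\nu$, Proposition 3.3(a) gives $\mu_t(B)\le a^{-t}e^{o(t)}$.

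*Part (a), Step 1: a fixed fraction of the mass stays in $C$.* Let
$$G(t)=\nu Q_t(C),\qquad N(t)=\nu Q_t(w).$$
By Proposition 3.3, $G(t)=e^{o(t)}$ and $G(t+1)/G(t)\to1$. Also $N(t)\le\nu Q_t(w_+)\le e^{o(t)}$.

Choose $q\in(1,a)$, and note that $bq<ab<1$. Choose $T$ such that $q^{-1}\le G(t+1)/G(t)\le q$ for $t\ge T$.

For $t\ge T$, the first inequality in (4.4) yields
$$N(t)\le a^{-n}N(t+n)+M\sum_{j<n}a^{-j-1}q^j\,G(t).$$
Letting $n\to\infty$ bounds $N(t)$ above by a constant times $G(t)$.

The second inequality, iterated $n=\lfloor t-T\rfloor$ times, yields
$$N(t)\ge b^nN(t-n)-M\sum_{j=1}^nb^{j-1}q^j\,G(t).$$
The first term is exponentially small, because $N$ is bounded on $[T,T+1]$. Thus $|N(t)|=O(G(t))$. Now (4.3) gives
$$F(t)\le N(t+1)-N(t)+MG(t)\le R\,G(t)\tag{4.5}$$
for some constant $R$ and all large $t$.

*Step 2: no mass escapes.* Take $(t_k)$ and $\pi$ from Proposition 4.3. For $j\in\mathbb Z$ and large $k$ put
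$$\sigma_{k,j}=\nu Q_{t_k+j}/F(t_k).$$
For each $j$ these measures converge locally to $\pi$. By (4.5),
$$\limsup_k\sigma_{k,j}(E)\le R\lim_k\frac{G(t_k+j)}{G(t_k)}=R.$$
Pass to a further subsequence along which, for every $j$, the limits
$$r_j=\lim_k\sigma_{k,j}(E)-\pi(E),\qquad W_j=\lim_k\sigma_{k,j}(w)-\pi(w)$$
exist. Here $r_j\in[0,R]$ is the mass lost to infinity.

Split each integral at a compact set, let $k\to\infty$, and then let the compact set increase to $E$. This gives
$$|W_j|\le Mr_j,\qquad W_{j+1}-W_j=\lim_k\,(\sigma_{k,j}-\pi)(Q_1w-w)\ge r_j,$$
where we used $\pi Q_1=\pi$ and (4.3).

Summing the second relation shows that $\sum_{j\in\mathbb Z}r_j\le2MR$. So $r_j$, and with it $W_j$, tends to $0$ as $j\to\pm\infty$. Summing once more gives $\sum_jr_j\le0$.

In particular $r_0=0$, which means $\pi(E)=1$. Hence $\pi\in\mathcal P_0$, and the local convergence of $\mu_{t_k}$ to $\pi$ is convergence in total variation. Finally, (4.1) follows from $\|\mu_tQ_s-\mu_t\|\le(1+e^{\lambda_0s})\|\mu_t-\pi\|$ for $\pi\in\mathcal P_0$. ∎

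### 4.4. High and low killing at infinity

**Corollary 4.5.** *Consider a gradient diffusion, in any dimension.*

(i) *If $\liminf_{x\to\infty}\kappa>\lambda_0$, alternative (a) of Theorem 4.4 holds.*

(ii) *If $\limsup_{x\to\infty}\kappa<\lambda_0$, alternative (a) holds when the unkilled process is recurrent, and alternative (b) holds when it is transient.*

(iii) *More generally, let the complement of a compact set be the disjoint union of open sets $E_+$ and $E_-$, with $\inf_{E_+}\kappa>\lambda_0>\sup_{E_-}\kappa$. Then (a) holds if $m(E_-)<\infty$, and (b) holds otherwise.*

*Proof.* In (iii) take $w=\mathbf 1_{E_-}-\mathbf 1_{E_+}$. As $x\to\infty$ in $E_\pm$, the probability that the unkilled path stays in $E_\pm$ and avoids the boundary up to time $1$ tends to $1$. By the Feynman–Kac formula,
$$Q_1w-w\ge e^{\lambda_0-\sup_{E_-}\kappa}-1-o(1)\quad\text{on }E_-,$$
$$Q_1w-w\ge1-e^{\lambda_0-\inf_{E_+}\kappa}-o(1)\quad\text{on }E_+.$$
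So (3.6) holds, and $\int w_+^2\,dm=m(E_-)$. This proves (iii), and (i) is the case $E_-=\emptyset$.

For (ii) it remains to show that recurrence is equivalent to $m(E)<\infty$. A conservative process with a finite reversing measure is recurrent.

Conversely, recurrence provides functions $0\le u_n\le1$ in the domain of the unkilled Dirichlet form with $u_n\to1$ a.e. and $\int|\nabla u_n|^2dm\to0$ [Fukushima, Oshima and Takeda (2011), Theorem 1.6.3]. Fix $K\in(\limsup\kappa,\lambda_0)$. Let $\chi$ be a smooth cutoff that vanishes near the boundary and on $\{\kappa>K\}$, and equals $1$ outside a compact set. By the variational characterization of $\lambda_0$,
$$(\lambda_0-K)\int(\chi u_n)^2\,dm\le\tfrac12\int|\nabla(\chi u_n)|^2\,dm.$$
The right side is bounded in $n$. Fatou's lemma gives $m(E)<\infty$. ∎

### 4.5. Uniqueness and Yaglom limits

Call the process *$R$-recurrent* if there is no nonzero $u\ge0$ with $\sum_nQ_nu<\infty$ almost everywhere. The arguments below are classical, and we include them for completeness.

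**Proposition 4.6.** *Let infinity be natural. The set $\mathcal P_0$ has at most one element in each of the following cases.*

(i) *The process is $R$-recurrent. This includes the case where $\lambda_0$ is an eigenvalue, and hence Corollary 4.5(i).*

(ii) *The process is a gradient diffusion on a half-line.*

(iii) *The process is a gradient diffusion, $\nabla\Phi$ and $\kappa$ are bounded, and outside a compact set $E$ is a cylinder $(0,\infty)\times Y$, with $Y$ a compact connected manifold without boundary.*

*In these cases alternative (a) gives a Yaglom limit, common to all admissible laws.*

*Proof.* Let $h_1,h_2$ be densities of elements of $\mathcal P_0$.

(i) Put $h=\min(h_1,h_2)$ and $u=h-Q_1h\ge0$. Then $\sum_nQ_nu\le h$, so $u=0$. The functions $h_1-h$ and $h_2-h$ are thus nonnegative and $Q_1$-invariant, and their product vanishes. By irreducibility one of them is zero. Since $h_1$ and $h_2$ have the same integral, $h_1=h_2$.

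Suppose $\varphi$ is an $L^2$ eigenfunction for $\lambda_0$. Then so is $|\varphi|$, and it is positive almost everywhere. For nonzero $u\ge0$ in $L^2$, the sequence $Q_nu$ therefore has a nonzero $L^2$ limit, which implies $R$-recurrence. Under high killing $\lambda_0$ is an eigenvalue, since the decomposition principle bounds the essential spectrum below by $\liminf\kappa$.

(ii) and (iii). Both $h_i$ are positive solutions of $Lh=\lambda_0h$ satisfying the boundary condition. On a half-line such a solution is unique up to a factor.

On the cylinder, Harnack's inequality gives $\sup h\le c\inf h$ on each section $\{r\}\times Y$ with $r\ge1$, where $c$ depends on neither $r$ nor $h$. By the maximum principle, bounds on $h_1/h_2$ extend from a section to the compact region behind it. Hence
$$\sup(h_1/h_2)\le c^2\inf(h_1/h_2)$$
on the interior of $E$, for any two positive solutions. The solution $h_1-\inf(h_1/h_2)\,h_2$ would violate this if it were positive. So it vanishes, and $h_1=h_2$. ∎

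## 5. The limits of the dichotomy

### 5.1. The exponent 2 is optimal

Take Brownian motion with drift $-1$, absorbed at $0$. Here $dm=e^{-2x}dx$ and $\lambda_0=\frac12$. For $0<\beta<1$, the law with Lebesgue density proportional to $e^{-x}\sinh\beta x$ is quasistationary with rate $(1-\beta^2)/2$ [Martínez, Picco and San Martín (1998)]. Its $m$-density lies in $L^p$ for $p<2/(1+\beta)$. Thus no single exponent $p<2$ would suffice in Definition 2.1.

### 5.2. The conditioned law may oscillate

Consider the walk on $\mathbb Z$ that steps toward the origin at rate $4$ and away from it at rate $1$. From $0$ it steps to each neighbor at rate $1$ and is killed at rate $5$. Then $m(x)=4^{-|x|}$.

With $u(x)=2^{|x|}\phi(x)$, the quadratic form of $L-1$ is
$$2\sum_x(\phi(x+1)-\phi(x))^2+2\phi(0)^2.$$
So $\lambda_0=1$, and it is not an eigenvalue. Theorem 4.4(a) applies with $w=1$. The admissible probability densities
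$$h_\pm(x)=\tfrac15\,2^{|x|}\big(1+\max(\pm x,0)\big)$$
satisfy $Lh_\pm=h_\pm$. Since $L$ is bounded on $L^1$, both define elements of $\mathcal P_0$.

Let $h_k$ be $h_+$ for even $k$ and $h_-$ for odd $k$. Define $f=h_k$ on $\{r_k\le|x|<r_{k+1}\}$, where $r_1=0$ and the later radii are chosen inductively. Given $r_k$, choose $t_k\ge k$ with
$$\big\|Q_{t_k}\big((f-h_k)\mathbf 1_{\{|x|<r_k\}}\big)\big\|_1<1/k.$$
This is possible because $Q_t\to0$ strongly in $L^2$ and $m$ is finite. Then choose $r_{k+1}>r_k$ with
$$e^{t_k}\big\|(h_++h_-)\mathbf 1_{\{|x|\ge r_{k+1}\}}\big\|_1<1/k.$$
It follows that $\|Q_{t_k}f-h_k\|_1\le2/k$. The normalized measure $fm$ is admissible, since $f\le h_++h_-$. Its conditioned laws have both $h_+m$ and $h_-m$ as limit points.

### 5.3. The mass may split if infinity is not natural

On $\{0,1,2,\dots\}$ put $q_n=1+1/n$ for $n\ge1$. The chain jumps from $0$ to $n$ at rate $2^{-n}q_n$, jumps from $n$ to $0$ at rate $q_n$, and is killed at $0$ at rate $8$. Then $m(n)=2^{-n}$.

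Since $q_n(u_n-u_0)^2-u_n^2\ge-(n+1)u_0^2$ and $\sum_{n\ge1}2^{-n}(n+1)=3$, we have $L\ge1$. Testing on $\mathbf 1_{\{n\}}$ shows that $\lambda_0=1$. Moreover $\lim_n\mathbb P_n(\tau>1)>e^{-1}$, so (3.6) holds with $w=1$. Only (N2) fails.

Let $\nu$ be admissible. As $L$ is bounded on $L^1$, Theorem 4.1 gives $\|\mu_t(L-1)\|\to0$. Testing against $\mathbf 1$ and then against $\mathbf 1_{\{n\}}$ gives
$$\mu_t(n)\to\tfrac18\,2^{-n}(n+1),\qquad n\ge0.$$
These limits sum to $\frac12$. The other half of the mass escapes.

### 5.4. The mass may split if the killing is critical

On $\mathbb R$ let $dm=\gamma^2dx$, where $\gamma(x)=e^x$ for $x\le0$ and $\gamma(x)=(1+x)^{-1}$ for $x\ge0$. Take the diffusion with Dirichlet form
$$\tfrac12\int_{\mathbb R}(u')^2\,dm+\tfrac12\int_0^\infty u^2\,dm+u(0)^2.$$
Its drift is bounded, infinity is natural, and $m$ is finite. Multiplication by $\gamma$ conjugates $L-\frac12$ to
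$$H=-\tfrac12\frac{d^2}{dx^2}+\frac{\mathbf 1_{\{x>0\}}}{(1+x)^2},$$
so $\lambda_0=\frac12$. On $x>0$ the solutions of $H\phi=0$ are spanned by $(1+x)^{-1}$ and $(1+x)^2$. Only multiples of the first make $\gamma\phi$ integrable, so $\mathcal P_0$ has at most one element.

Put $c(k)=2/(2k^2+2k+1)$. The Green function of $H+k^2/2$ with pole at $0$ is
$$c(k)(k+1)e^{kx}\quad(x\le0),\qquad c(k)\,e^{-kx}\Big(k+\frac1{1+x}\Big)\quad(x\ge0).$$
Multiply by $\gamma$ and integrate. For $x\ge0$ this gives
$$\delta_0Q_t(-\infty,-x]=e^{-x}\,\Theta(t,x),\qquad\delta_0Q_t[x,\infty)=\frac{\Theta(t,x)}{1+x},$$
where $\int_0^\infty e^{-k^2t/2}\,\Theta(t,x)\,dt=c(k)e^{-kx}$.

This transform is bounded and analytic on $\operatorname{Re}k\ge0$, and equals $2-2(2+x)k+O(k^2)$ near $0$. Folding the inversion contour around the negative axis gives
$$\Theta(t,x)=-\frac1\pi\int_0^\infty e^{-t\xi^2/2}\operatorname{Im}\big[c(i\xi)e^{-i\xi x}\big]\,\xi\,d\xi\sim\frac{2(2+x)}{\sqrt{2\pi t^3}}.$$
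Therefore, starting from $0$,
$$\mu_t(-\infty,-x]\to\frac{(2+x)e^{-x}}4,\qquad\mu_t[x,\infty)\to\frac{2+x}{4(1+x)}.$$
One quarter of the mass escapes to $+\infty$. By Proposition 4.3, the other three quarters converge to the unique minimal quasistationary distribution. By Theorem 4.4, the killing must be critical. Thus without noncriticality, even existence and uniqueness of a minimal quasistationary distribution do not imply a Yaglom limit.
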